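# Prescribed mass solutions of cubic-quintic and $L^2$-supercritical Schrödinger equations by a mountain pass in the $L^2$-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cingolani, Gallo and Tanaka recently obtained positive radial solutions of
$$-\Delta u+\mu u=g(u)\ \text{ in }\mathbb R^N,\qquad \tfrac12\int_{\mathbb R^N}u^2\,dx=m$$
for cubic-quintic type and $L^2$-supercritical nonlinearities, with no global Ambrosetti-Rabinowitz condition when $N=2,3$. We give a short proof of their existence theorems in all dimensions $N\ge2$, with the same mass threshold and energy inequalities. We work in the convex set $\{\frac12\|u\|_2^2\le m\}$, where the multiplier is automatically non-negative and compactness follows by testing with the weak limit. The proof also removes the global condition that remained for $N=3,4$.

**Keywords:** normalized solutions, cubic-quintic model, mass-supercritical problem, mountain pass on convex sets.

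**Contents**

1. Introduction
2. Preliminaries
3. Critical points in $B_m$ and compactness
4. Application to cubic-quintic type and $L^2$-supercritical problems
5. Proof of the general result

## 1. Introduction

Let $N\ge2$, $m>0$ and $g\in C([0,\infty),\mathbb R)$. We look for *positive solutions*, that is, pairs $(\mu,u)$ with $\mu>0$ and $u>0$, of
$$(*)_m\qquad -\Delta u+\mu u=g(u)\ \text{ in }\mathbb R^N,\qquad \tfrac12\|u\|_2^2=m,\qquad u\in E=H^1_r(\mathbb R^N).$$
We set $g(s)=0$ for $s<0$ and $G(s)=\int_0^sg(t)\,dt$, and we write
$$K(u)=\|\nabla u\|_2^2,\quad M(u)=\tfrac12\|u\|_2^2,\quad V(u)=\int_{\mathbb R^N}G(u)\,dx,\quad \mathcal I(u)=\tfrac12K(u)-V(u).$$
As usual, $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

The study of $L^2$-supercritical problems goes back to Jeanjean [12]; see also Bartsch-Soave [3], Bieganowski-Mederski [7] and Jeanjean-Lu [13]. Positive energy solutions of cubic-quintic type problems were constructed by Jeanjean-Lu [14]. These works impose global conditions on $g$.

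For $N=2,3$, Cingolani-Gallo-Tanaka [9] showed that conditions at $0$ and $\infty$ are enough. Building on [8], they use the Lagrangian $J_m(\mu,u)=\mathcal I(u)+\mu(M(u)-m)$, which equals $\mathcal I(u)$ on solutions of $(*)_m$. We give a shorter proof of their existence results.

### 1.1. Applications

We first state the results under the condition

**(p0)** $\lim_{s\to0^+}g(s)/s^{p_0}=1$ for some $p_0>1+\frac4N$.

**Theorem 1.1** (Cubic-quintic type problem). *Let $N\in\{2,3,4\}$ and assume (p0). Suppose that either*

1. *$\limsup_{s\to\infty}g(s)/s<\infty$, or*
2. *$g(s)/s^{p_\infty}\to1$ as $s\to\infty$ for some $p_\infty\in(1,1+\frac4N)$.*

*Then there is $c_*\in(0,\infty)$ with the following properties.*

*(i) For $m=c_*$, $(*)_m$ has a positive solution $(\mu_1,u_1)$ with $\mathcal I(u_1)>0$.*

*(ii) For $m>c_*$, $(*)_m$ has positive solutions $(\mu_1,u_1)$ and $(\mu_2,u_2)$ with $\mathcal I(u_1)>0$ and $\mathcal I(u_2)<\mathcal I(u_1)$.*

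**Theorem 1.2** ($L^2$-supercritical problem). *Let $N\in\{2,3,4\}$ and assume (p0). Suppose that $g(s)/s^{p_\infty}\to1$ as $s\to\infty$ for some $p_\infty\in(1+\frac4N,2^*-1)$. Then for every $m>0$, $(*)_m$ has a positive solution with $\mathcal I(u)>0$.*

Theorems 1.1 and 1.2 of [9] are the cases $N=2$, and $N=3$ with $p_0\le3$. In Section 4 we prove versions for all $N\ge2$. They contain the general existence theorems [9, Theorems 5.1, 5.4], including the value of $c_*$ given there.

### 1.2. General theory

Except when deducing Theorem 1.1, we always assume:

**(h1)** $g(s)>0$ for small $s>0$, and $g(s)=o(s^{1+4/N})$ as $s\to0^+$.

**(h2)** As $s\to\infty$, $g(s)=o(s^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\alpha s^2})$ for every $\alpha>0$ if $N=2$.

**(h3)** If $N\ge5$, then $g(s)s\le2^*G(s)$ for all $s\ge0$, with strict inequality for small $s>0$.

Put $H(s)=g(s)s$ if $N=2$ and $H(s)=2^*G(s)$ if $N\ge3$. We consider two behaviors at infinity:

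**(sub)** $\limsup_{s\to\infty}H(s)/s^{2+4/N}\le0$.

**(sup)** There are $\theta>2+\frac4N$ and $L>0$ such that $0<\theta G(s)\le g(s)s$ for $s\ge L$.

We introduce
$$B_m=\{u\in E;\ M(u)\le m\},\qquad e_m(k)=\inf\{\mathcal I(u);\ u\in B_m,\ K(u)=k\}.$$
We call $\rho>0$ *admissible for $m$* if
$$\int_{\mathbb R^N}\big(|G(u)|+|g(u)u|\big)\,dx\le\tfrac14K(u)\quad\text{for all }u\in B_m\text{ with }K(u)\le\rho.\tag{1.1}$$
Such a $\rho$ exists by Lemma 2.1 below. It is also admissible for every smaller mass, and $e_m(\rho)\ge\rho/4$.

**Theorem 1.3.** *Assume (h1)–(h3) and one of (sub), (sup). Let $\rho$ be admissible for $m$. Suppose that $k\ge\rho$ and $w\in B_m$ satisfy*
$$K(w)>k,\qquad \mathcal I(w)<e_m(k).\tag{1.2}$$

*(i) $(*)_m$ has a positive solution $(\mu_1,u_1)$ with $\mathcal I(u_1)\ge\max\{e_m(k),\rho/4\}$.*

*(ii) Under (sub), it also has a positive solution $(\mu_2,u_2)$ with $\mathcal I(u_2)\le\mathcal I(w)<\mathcal I(u_1)$.*

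**Remark 1.4.** The proof in [9] computes the one-sided derivatives of the least action level and finds its asymptotics at both ends of the frequency interval. It then combines a two-dimensional linking with a deformation lemma under a Palais-Smale-Pohozaev-Cerami condition. Verifying that condition as $\mu\to0$ is delicate, because the $L^2$ bound is lost.

In $B_m$ this bound is built in, and none of these steps is needed. In particular, we neither use nor reprove the abstract tools [9, Theorems 1.3, 1.4, 1.6].

**Remark 1.5.** Several ingredients come from earlier work.

- Relaxing the sphere to the ball is due, for minimization problems, to Bieganowski-Mederski [7]. See Bellazzini-Majer [4] for a recent use of inequality constraints with double power nonlinearities.
- The auxiliary dilation variable is Jeanjean's [12].
- Level sets of $K$ serve as barriers in [12, 14], and [14] finds a local minimizer beyond such a barrier.
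- The Liouville argument for $N\le4$ is the radial case of Ikoma [11, Lemma A.2]. It is also used in [13] and, for periodic operators, in He-Ikoma-Ji [10].
- The two scalings in Lemma 4.3 are those of the optimal paths of Jeanjean-Tanaka [15].

What we add is the mountain pass in the convex set $[0,\infty)\times B_m$, with one-sided dilations, and the direct derivation of (1.2) for every $m>c_*$.

Section 2 collects standard tools, and Section 3 treats critical points in $B_m$. Section 4 deduces the existence results from Theorem 1.3, which is proved in Section 5.

## 2. Preliminaries

### 2.1. Variational setting

We give $E$ the norm $\|u\|=(\|\nabla u\|_2^2+\|u\|_2^2)^{1/2}$. We use the Gagliardo-Nirenberg inequality and, for $N=2$, the Trudinger-Moser inequality in the form given in [1]:
$$\|u\|_{2+4/N}^{2+4/N}\le CK(u)M(u)^{2/N},\qquad \int_{\mathbb R^2}(e^{2v^2}-1)\,dx\le CM(v)\ \text{ if }K(v)\le1.\tag{2.1}$$
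Under (h1) and (h2), it is standard that $V\in C^1(E,\mathbb R)$.

**Lemma 2.1.** *(i) If $u_n\rightharpoonup u$ in $E$, then $V'(u_n)\to V'(u)$ in $E^*$ and $V(u_n)\to V(u)$.*

*(ii) For each $m>0$, $\int(|G(u)|+|g(u)u|)\,dx=o(K(u))$ as $K(u)\to0$, uniformly for $u\in B_m$.*

*(iii) Under (sub), for each $m>0$ there is $C_m$ such that $V(u)$ and $\int H(u)\,dx$ are both at most $\frac14K(u)+C_m$ on $B_m$.*

*Proof.* (i) This is Strauss' argument [16]. Given $\varepsilon>0$, write $g=g_1+g_2$ with $g_1\in C_c((0,\infty))$ and
$$|g_2(s)|\le\varepsilon(|s|+|s|^{2^*-1})\ \ (N\ge3),\qquad |g_2(s)|\le\varepsilon(|s|+e^{\alpha s^2}-1)\ \ (N=2),$$
where $\alpha>0$ is fixed with $\alpha\sup_nK(u_n)\le1$. By Sobolev's inequality or (2.1), $g_2(u_n)$ and $g_2(u)$ are $O(\varepsilon)$ in $E^*$.

By the radial bound $|u_n(x)|\le C|x|^{-(N-1)/2}$, the uniformly bounded functions $g_1(u_n)$ are supported in a fixed ball. They converge to $g_1(u)$ almost everywhere, hence in $L^2$. Thus $V'(u_n)\to V'(u)$. Dominated convergence then gives $V(u_n)=\int_0^1V'(\tau u_n)u_n\,d\tau\to V(u)$.

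(ii) Let $W(s)=|s|^{2^*}$ if $N\ge3$ and $W(s)=s^6e^{s^2}$ if $N=2$. For every $\varepsilon>0$,
$$|G(s)|+|g(s)s|\le\varepsilon|s|^{2+4/N}+C_\varepsilon W(s).$$
By (2.1) it suffices to show $\int W(u)\,dx=o(K(u))$. For $N\ge3$ this follows from Sobolev's inequality. For $N=2$ and $0<K(u)\le1$, put $v=u/\sqrt{K(u)}$. Since $W(s)\le C(e^{2s^2}-1)$, we get
$$\int W(u)\,dx\le K(u)^3\int W(v)\,dx\le CM(u)K(u)^2.$$

(iii) For every $\varepsilon>0$, both $H(s)$ and $G(s)$ are at most $\varepsilon|s|^{2+4/N}+C_\varepsilon s^2$. When $N=2$, the bound for $G$ follows by integration. Now apply (2.1). ∎

### 2.2. The equation with fixed frequency

Let $\mu\ge0$ and let $u\in E\setminus\{0\}$ solve
$$-\Delta u+\mu u=g(u)\quad\text{in }\mathbb R^N.\tag{2.2}$$
Testing with the negative part of $u$ gives $u\ge0$. By elliptic regularity and the strong maximum principle, $u$ is bounded, positive and of class $C^2$ for $r=|x|>0$. It also tends to $0$ at infinity. The Nehari and Pohozaev identities (see [6]) read
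$$K(u)+2\mu M(u)=\int_{\mathbb R^N}g(u)u\,dx,\qquad \frac{N-2}{2N}K(u)+\mu M(u)=V(u).\tag{2.3}$$
Using the first for $N=2$ and the second for $N\ge3$, we obtain
$$K(u)\le\int_{\mathbb R^N}H(u)\,dx.\tag{2.4}$$

Set $\mu_*=\sup_{s>0}2G(s)/s^2\in(0,\infty]$ and
$$I(\mu,u)=\mathcal I(u)+\mu M(u),\qquad P(\mu,u)=NI(\mu,u)-K(u).$$
The second identity in (2.3) says that $P(\mu,u)=0$.

We quote the classical theorem of Berestycki-Lions [6] for $N\ge3$ and Berestycki-Gallouët-Kavian [5] for $N=2$, in the form given in [15]. It is needed only to obtain the specific value of $c_*$; see Remark 4.5.

**Proposition 2.2.** *For each $\mu\in(0,\mu_*)$, equation (2.2) has a positive solution in $E$ which minimizes $K$ over $\{v\in E\setminus\{0\};\ v\ge0,\ P(\mu,v)=0\}$.*

Let $\mathcal C(\mu)$ be the set of all such solutions. Every solution satisfies $P=0$ and $I=K/N$, so $\mathcal C(\mu)$ is the set of least action solutions in $E$. As in [9, Theorem 5.4], we define
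$$c_*=\inf\{M(u);\ \mu\in(0,\mu_*),\ u\in\mathcal C(\mu)\}\in[0,\infty).\tag{2.5}$$

### 2.3. Mountain pass in a convex set

The next lemma is well known (compare Aubin-Ekeland [2] and Szulkin [17]). We include the usual proof by Ekeland's principle.

**Lemma 2.3.** *Let $D$ be a closed convex subset of a Banach space $X$, and let $\Phi\in C^1(X,\mathbb R)$. Let $\Gamma$ be the set of continuous paths $[0,1]\to D$ from $z_0$ to $z_1$, and put $F(\gamma)=\max_t\Phi(\gamma(t))$. Suppose that $c=\inf_\Gamma F>\max\{\Phi(z_0),\Phi(z_1)\}$. Then for every $\varepsilon>0$ there is $z\in D$ with*
$$c\le\Phi(z)\le c+\varepsilon,\qquad \Phi'(z)(y-z)\ge-\varepsilon\|y-z\|\quad\text{for all }y\in D.$$

*Proof.* Ekeland's principle gives $\gamma\in\Gamma$ with $F(\gamma)\le c+\varepsilon$ and
$$F(\eta)\ge F(\gamma)-\varepsilon\|\eta-\gamma\|_\infty\quad\text{for all }\eta\in\Gamma.\tag{2.6}$$
Let $T\subset(0,1)$ be the compact set where $\Phi\circ\gamma$ is maximal. Suppose that no $z\in\gamma(T)$ has the required property. Then $T$ is covered by finitely many open intervals $U_i\subset(0,1)$, with points $y_i\in D$ such that
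$$\Phi'(\gamma)(y_i-\gamma)<-\varepsilon\|y_i-\gamma\|\quad\text{on }U_i.$$
Choose $0\le\psi_i\in C_c(U_i)$ with $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ on $T$. Put
$$h=\sum_i\psi_i\frac{y_i-\gamma}{\|y_i-\gamma\|}.$$
Then $\|h\|_\infty\le1$, and by convexity $\gamma+\delta h\in\Gamma$ for small $\delta>0$. Uniformly in $t$,
$$\Phi(\gamma+\delta h)=\Phi(\gamma)+\delta\,\Phi'(\gamma)h+o(\delta).$$
For some $\varepsilon'>\varepsilon$ we have $\Phi'(\gamma)h\le-\varepsilon'$ in a neighborhood of $T$. Outside it, $\Phi\circ\gamma$ stays a fixed amount below $F(\gamma)$. Hence $F(\gamma+\delta h)<F(\gamma)-\varepsilon\delta$ for small $\delta$, contradicting (2.6). ∎

## 3. Critical points in $B_m$ and compactness

We say that $u\in B_m$ is *critical in $B_m$* if $\mathcal I'(u)(v-u)\ge0$ for all $v\in B_m$.

**Proposition 3.1.** *A function $u\in B_m\setminus\{0\}$ is critical in $B_m$ if and only if $(\mu,u)$ is a positive solution of $(*)_m$ for some $\mu>0$.*

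*Proof.* For a positive solution and $v\in B_m$, the Cauchy-Schwarz inequality gives $\mathcal I'(u)(v-u)=\mu(2m-(u,v)_2)\ge0$.

Conversely, let $u\ne0$ be critical. If $M(u)<m$, then $\mathcal I'(u)=0$. If $M(u)=m$, then $\mathcal I'(u)\varphi\ge0$ whenever $(u,\varphi)_2<0$, so $\mathcal I'(u)=-\mu(u,\cdot)_2$ with $\mu\ge0$. In both cases $u$ is a positive function solving (2.2) with $\mu\ge0$ and $\mu(M(u)-m)=0$. It remains to exclude $\mu=0$.

Suppose $\mu=0$ and $N\le4$. By (h1), $(r^{N-1}u')'=-r^{N-1}g(u)<0$ for large $r$. Since $u>0$ tends to $0$, its derivative is negative at arbitrarily large radii. Hence $r^{N-1}u'\le-\kappa<0$ for large $r$, and
$$u(r)\ge\kappa\int_r^\infty t^{1-N}\,dt.$$
The integral diverges if $N=2$. If $N=3,4$, it is a multiple of $r^{2-N}$, which contradicts $u\in L^2(\mathbb R^N)$.

Suppose $\mu=0$ and $N\ge5$. Then (2.3) gives $\int(2^*G(u)-g(u)u)\,dx=0$. By (h3) the integrand is non-negative, and it is positive for large $|x|$. This is again a contradiction. ∎

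**Proposition 3.2.** *Let $m\ge0$, and let $(u_n)$ be bounded in $E$ with $\limsup M(u_n)\le m$. Suppose that $\varepsilon_n\to0$ and*
$$\mathcal I'(u_n)(v-u_n)\ge-\varepsilon_n\|v-u_n\|\quad\text{for all }v\in B_m.\tag{3.1}$$
*Then, along a subsequence, $K(u_n)\to K(u)$ and $\mathcal I(u_n)\to\mathcal I(u)$ for some $u$ which is critical in $B_m$.*

*Proof.* We may assume $u_n\rightharpoonup u$, and then $u\in B_m$. For $v\in B_m$, (3.1) reads
$$K(u_n)\le(\nabla u_n,\nabla v)_2-V'(u_n)(v-u_n)+o(1).$$
By Lemma 2.1 (i),
$$K(u)\le\liminf K(u_n)\le\limsup K(u_n)\le(\nabla u,\nabla v)_2-V'(u)(v-u).$$
The inequality between the two ends says that $u$ is critical. The choice $v=u$ gives $K(u_n)\to K(u)$, and hence $\mathcal I(u_n)\to\mathcal I(u)$. ∎

## 4. Application to cubic-quintic type and $L^2$-supercritical problems

### 4.1. Existence results

**Theorem 4.1.** *Assume (h1)–(h3) and (sup). For every $m>0$, $(*)_m$ has a positive solution with $\mathcal I(u)>0$.*

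**Theorem 4.2.** *Assume (h1)–(h3) and (sub). Then the number $c_*$ in (2.5) is positive, and statements (i) and (ii) of Theorem 1.1 hold for it.*

These contain [9, Theorems 5.1, 5.4]. Those theorems assume (h2) and (p0) with $p_0<2^*-1$. When $N\ge3$ and $p_0>\frac N{N-2}$, they also assume $g(s)s\le2^*G(s)$ for all $s\ge0$. This gives (h1)–(h3). At infinity they assume one of the following.

- Condition (sup) with $\theta<2^*$.
- $\mu_*<\infty$, together with $\limsup_{s\to\infty}g(s)/s^3\le0$ if $N=2$. This implies (sub).
- $\mu_*=\infty$ and $g(s)s\le\theta G(s)$ for large $s$, where $2<\theta<2+\frac4N$. Then $G(s)/s^\theta$ is eventually non-increasing, so $G(s)$ and $g(s)s$ are at most $Cs^\theta$ for large $s$. Again (sub) holds.

*Proof of Theorems 1.1 and 1.2.* Condition (h1) follows from (p0), and (h3) is void. In Theorem 1.2, (h2) holds, and (sup) holds for any $\theta\in(2+\frac4N,p_\infty+1)$. So Theorem 4.1 applies.

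In case 2 of Theorem 1.1, (h2) and (sub) hold, so Theorem 4.2 applies. The same is true in case 1 if $g>0$ on $(0,\infty)$.

In the remaining case, $g(s_1)=0$ for some $s_1>0$. As in [6, 9], replace $g$ by $0$ on $(s_1,\infty)$. Theorem 4.2 applies to the truncated function. Testing the equation with $(u-s_1)_+$ shows that the resulting solutions satisfy $u\le s_1$. They therefore solve the original problem, with the same energy. ∎

### 4.2. Proof of Theorem 4.1

Put $(s\star u)(x)=e^{Ns/2}u(e^sx)$, so that
$$M(s\star u)=M(u),\qquad K(s\star u)=e^{2s}K(u).$$
By (sup), $G(t)\ge C_1t^\theta-C_2t^2$ for $t\ge0$, with $C_1>0$. Fix a non-zero $u\in B_m\cap C_c^\infty(\mathbb R^N)$ with $u\ge0$. Since $N(\theta-2)/2>2$,
$$\mathcal I(s\star u)\le\tfrac12e^{2s}K(u)-C_1e^{N(\theta-2)s/2}\|u\|_\theta^\theta+2C_2m\to-\infty\quad\text{as }s\to\infty.$$
Let $\rho$ be admissible for $m$. Then (1.2) holds with $k=\rho$ and $w=s\star u$ for large $s$, and Theorem 1.3 (i) applies. ∎

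### 4.3. Proof of Theorem 4.2

A single least action solution of mass less than $m$ provides both the barrier and the point $w$.

**Lemma 4.3.** *Let $\mu\in(0,\mu_*)$, $u_0\in\mathcal C(\mu)$, $k=K(u_0)$ and $m>M(u_0)$. Then there is $w\in B_m$ with*
$$K(w)>k,\qquad \mathcal I(w)<\frac kN-\mu m\le e_m(k).$$

*Proof.* *Step 1: The lower bound for $e_m(k)$.* Let $u\in B_m$ with $K(u)=k$, and suppose $I(\mu,u)<k/N$. Then
$$P(\mu,u_+)\le P(\mu,u)<0.$$
By Lemma 2.1 (ii), $V(\tau u_+)=o(\tau^2)$, so $P(\mu,\tau u_+)>0$ for small $\tau>0$. Hence $P(\mu,\tau u_+)=0$ for some $\tau\in(0,1)$. But $K(\tau u_+)<k$, contradicting the minimality of $u_0$. Therefore
$$\mathcal I(u)=I(\mu,u)-\mu M(u)\ge\frac kN-\mu m.$$

*Step 2: The point $w$.* For $\sigma>1$ put $w=\sigma u_0(\cdot/t)$, where $t$ is determined by $\sigma^2t^NM(u_0)=m$. Then $M(w)=m$. As $\sigma\to1^+$, $t$ tends to $t_1=(m/M(u_0))^{1/N}>1$.

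Let $f(\sigma)=V(\sigma u_0)-\mu M(\sigma u_0)$. By (2.3), $f(1)=\frac{N-2}{2N}k$ and $f'(1)=k$. So, as $\sigma\to1^+$,
$$
\begin{aligned}
I(\mu,w)&=\tfrac12\sigma^2t^{N-2}k-t^Nf(\sigma)\\
&=k\Big(\tfrac12t^{N-2}-\tfrac{N-2}{2N}t^N\Big)+(\sigma-1)\big(k(t_1^{N-2}-t_1^N)+o(1)\big).
\end{aligned}
$$
The first term is at most $k/N$ for every $t>0$. The second is negative for $\sigma$ close to $1$. For such $\sigma$,
$$\mathcal I(w)=I(\mu,w)-\mu m<\frac kN-\mu m,\qquad K(w)=\sigma^2t^{N-2}k>k.\qquad∎$$

*Proof of Theorem 4.2.* *Step 1: $m>c_*$.* By (2.5), there are $\mu\in(0,\mu_*)$ and $u_0\in\mathcal C(\mu)$ with $M(u_0)<m$. Put $k=K(u_0)$, and let $\rho$ be any number admissible for $m$.

We have $k>\rho$, since otherwise (2.3) and (1.1) would give $k\le\int g(u_0)u_0\,dx\le k/4$. By Lemma 4.3 and Theorem 1.3, $(*)_m$ has two positive solutions with
$$\mathcal I(u_1)\ge\rho/4,\qquad \mathcal I(u_2)<\mathcal I(u_1).$$

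*Step 2: $c_*>0$ and the case $m=c_*$.* Let $m_n=c_*+\frac1n$, and let $\rho$ be admissible for $m_1$, hence for every $m_n$. Step 1 gives positive solutions $(\mu_n,u_n)$ of $(*)_{m_n}$ with $\mathcal I(u_n)\ge\rho/4$. By (2.4) and Lemma 2.1 (iii),
$$K(u_n)\le\tfrac14K(u_n)+C_{m_1},$$
so $(u_n)$ is bounded in $E$.

Each $u_n$ is critical in $B_{m_n}\supset B_{c_*}$. Thus Proposition 3.2 applies with $m=c_*$ and $\varepsilon_n=0$. It gives a function $u$, critical in $B_{c_*}$, with $\mathcal I(u)\ge\rho/4$. In particular $u\ne0$, so $c_*\ge M(u)>0$. By Proposition 3.1, $u$ yields a positive solution of $(*)_{c_*}$. ∎

**Remark 4.4.** For $m>c_*$, the two energies are separated by the number $k/N-\mu m$ of Lemma 4.3. In the notation of [9], this number is $b_m(\mu)$.

**Remark 4.5.** Theorem 1.1 with an unspecified threshold does not need Proposition 2.2 or Lemma 4.3. By (h1) there is $u\in E$ with $V(u)>0$, and $w=u(\cdot/t)$ has $\mathcal I(w)<0$ for large $t$. For every $m\ge M(w)$, (1.1) forces $K(w)>\rho$, so Theorem 1.3 applies with $k=\rho$.

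## 5. Proof of the general result

### 5.1. Proof of Theorem 1.3 (i)

*Step 1: A mountain pass in $[0,\infty)\times B_m$.* The functional
$$\Phi(s,u)=\mathcal I(s\star u)=\tfrac12e^{2s}K(u)-e^{-Ns}V(e^{Ns/2}u)$$
is of class $C^1$ on $\mathbb R\times E$, which we norm by $|s|+\|u\|$. Take
$$D=[0,\infty)\times B_m,\qquad z_0=(0,0),\qquad z_1=(0,w).$$
Along any path in $D$ from $z_0$ to $z_1$, the quantity $K(s\star u)=e^{2s}K(u)$ varies continuously from $0$ to $K(w)$. So it takes both values $\rho$ and $k$. Since $s\star u\in B_m$, the level $c$ of Lemma 2.3 satisfies
$$c\ge\max\{e_m(k),\rho/4\}>\max\{\mathcal I(w),0\}.$$
Let $(s_n,v_n)\in D$ be given by Lemma 2.3 with $\varepsilon=1/n$. Put $u_n=s_n\star v_n\in B_m$, so that $\mathcal I(u_n)\to c$.

*Step 2: Two test points.* For $v\in B_m$, take $y=(s_n,(-s_n)\star v)$ in Lemma 2.3. Since $s_n\ge0$, the map $\varphi\mapsto(-s_n)\star\varphi$ does not increase the norm of $E$. Therefore
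$$\mathcal I'(u_n)(v-u_n)\ge-\tfrac1n\|(-s_n)\star(v-u_n)\|\ge-\tfrac1n\|v-u_n\|,$$
which is (3.1). Next take $y=(s_n+1,v_n)$. This gives
$$K(u_n)-\frac N2\int_{\mathbb R^N}\big(g(u_n)u_n-2G(u_n)\big)\,dx=\partial_s\Phi(s_n,v_n)\ge-\frac1n.\tag{5.1}$$

*Step 3: Boundedness and conclusion.* Under (sub), Lemma 2.1 (iii) gives
$$\mathcal I(u)\ge\tfrac14K(u)-C_m\quad\text{on }B_m,\tag{5.2}$$
so $(u_n)$ is bounded.

Under (sup), we have $g(t)t\ge\theta G(t)-Ct^2$ for all $t\in\mathbb R$. Also $M(u_n)\le m$ and $V(u_n)=\frac12K(u_n)+O(1)$. So (5.1) yields
$$K(u_n)\ge\frac{N(\theta-2)}2V(u_n)-O(1)=\frac{N(\theta-2)}4K(u_n)-O(1).$$
Since $N(\theta-2)>4$, the sequence is bounded in this case too.

By Proposition 3.2 there is a critical point in $B_m$ with energy $c>0$. It is non-zero, so Proposition 3.1 gives the required solution. ∎

### 5.2. Proof of Theorem 1.3 (ii)

The set $A=\{u\in B_m;\ K(u)\ge k\}$ is closed and contains $w$. By (5.2), $\mathcal I$ is bounded below on $A$. Ekeland's principle, started at $w$, gives $u_n\in A$ with
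$$\mathcal I(u_n)\le\mathcal I(w),\qquad \mathcal I(v)\ge\mathcal I(u_n)-\tfrac1n\|v-u_n\|\quad\text{for all }v\in A.$$
Since $\mathcal I(u_n)<e_m(k)$, we have $K(u_n)>k$. Hence, for every $v\in B_m$, the point $u_n+\tau(v-u_n)$ lies in $A$ for small $\tau>0$. Letting $\tau\to0^+$ gives (3.1).

By (5.2), $(u_n)$ is bounded. Proposition 3.2 gives a function $u$, critical in $B_m$, with $K(u)\ge k>0$ and $\mathcal I(u)\le\mathcal I(w)$. By Proposition 3.1 it yields the second positive solution. ∎

## References

[1] S. Adachi, K. Tanaka, Trudinger type inequalities in $\mathbb R^N$ and their best exponents, Proc. Amer. Math. Soc. 128 (2000), 2051–2057.

[2] J.-P. Aubin, I. Ekeland, *Applied Nonlinear Analysis*, Wiley, New York, 1984.

[3] T. Bartsch, N. Soave, A natural constraint approach to normalized solutions of nonlinear Schrödinger equations and systems, J. Funct. Anal. 272 (2017), 4998–5037; Correction, 275 (2018), 516–521.

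[4] J. Bellazzini, P. Majer, An alternative variational approach to constrained critical points for nonlinear Schrödinger equations with combined nonlinearities, arXiv:2610.37814.

[5] H. Berestycki, T. Gallouët, O. Kavian, Équations de champs scalaires euclidiens non linéaires dans le plan, C. R. Acad. Sci. Paris Sér. I Math. 297 (1983), 307–310.

[6] H. Berestycki, P.-L. Lions, Nonlinear scalar field equations. I. Existence of a ground state, Arch. Rational Mech. Anal. 82 (1983), 313–345.

[7] B. Bieganowski, J. Mederski, Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth, J. Funct. Anal. 280 (2021), Paper No. 108989.

[8] S. Cingolani, M. Gallo, N. Ikoma, K. Tanaka, Normalized solutions for nonlinear Schrödinger equations with $L^2$-critical nonlinearity, arXiv:2410.23733.

[9] S. Cingolani, M. Gallo, K. Tanaka, A Lagrangian approach for prescribed mass solutions of cubic-quintic Schrödinger equations and $L^2$-supercritical problems, arXiv:2602.19751.

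[10] Z. He, N. Ikoma, C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

[11] N. Ikoma, Compactness of minimizing sequences in nonlinear Schrödinger systems under multiconstraint conditions, Adv. Nonlinear Stud. 14 (2014), 115–136.

[12] L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633–1659.

[13] L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 174.

[14] L. Jeanjean, S.-S. Lu, Normalized solutions with positive energies for a coercive problem and application to the cubic-quintic nonlinear Schrödinger equation, Math. Models Methods Appl. Sci. 32 (2022), 1557–1588.

[15] L. Jeanjean, K. Tanaka, A remark on least energy solutions in $\mathbb R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399–2408.

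[16] W. A. Strauss, Existence of solitary waves in higher dimensions, Comm. Math. Phys. 55 (1977), 149–162.

[17] A. Szulkin, Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems, Ann. Inst. H. Poincaré Anal. Non Linéaire 3 (1986), 77–109.
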